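\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\diam}{diam}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convd}{\xrightarrow{\ d\ }}
\newcommand{\convp}{\xrightarrow{\ p\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
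\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Sharp invariance principles for decorated\\ Bienaym\'e--Galton--Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace the vertices of a large Bienaym\'e--Galton--Watson tree, in the domain of attraction of the $\alpha$-stable tree, by independent random metric spaces called decorations. With no assumption on the decorations, we give a necessary and sufficient condition for the result to converge to the stable tree. This settles, for general decorations, the critical distance exponent $\gamma=\alpha-1$ left open by S\'enizergues, Stef\'ansson and Stufler. For $\gamma>\alpha-1$ we give a necessary and sufficient condition for their invariance principle, and we show that the decorated stable tree is compact if and only if the diameter of its decorations has a moment of order $\alpha/\gamma$.
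\end{abstract}

\section{Introduction}

Take a random plane tree $T_n$. Replace each vertex having $k$ children by an independent copy of a random compact metric space $\tilde B_k$, which has one internal root and $k$ external roots, and glue these \emph{decorations} along the tree. The result is the \emph{decorated tree} $T_n^\dec$. Here $T_n$ is a critical Bienaym\'e--Galton--Watson (BGW) tree conditioned to have $n$ vertices, or $n$ leaves, and its offspring variable $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Its height is of order $h_n\approx n^{1-1/\alpha}$, and for $\alpha<2$ its largest degrees are of order $b_n\approx n^{1/\alpha}$.

S\'enizergues, Stef\'ansson and Stufler \cite{SSS} studied the case where $\alpha<2$ and $k^{-\gamma}\tilde B_k$ converges to a space $\cB$. For $\gamma>\alpha-1$ they proved that $b_n^{-\gamma}T_n^\dec$ converges to a \emph{decorated stable tree} $\cT_\alpha^\dec$, under a hypothesis on small decorations. They verified this hypothesis when $k^{-\gamma}\diam(\tilde B_k)$ has bounded moments of some order greater than $4\alpha/(2\gamma+1-\alpha)$. They predicted that the limit is the stable tree $\cT_\alpha$ for $\gamma<\alpha-1$, and left the value $\gamma=\alpha-1$ open \cite[Remark~1.1]{SSS}.

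We determine exactly when each of the two limits occurs. The answer involves two random variables. The first is the diameter $R$ of $\tilde B_\xi$. The second is the distance $Y$ from the internal root to a uniform external root, in a decoration whose size has the size-biased law of $\xi$. Our main results are the following.

\begin{itemize}
\item \emph{Convergence to the stable tree:} For arbitrary decorations and any sequence $(a_n)$, the space $a_n^{-1}T_n^\dec$ converges to $\cT_\alpha$ in the rooted Gromov--Hausdorff--Prokhorov sense if and only if
\[
h_n\,\E[Y\wedge a_n]\sim a_n\qquad\text{and}\qquad n\,\P(R>\eps a_n)\to0\quad\text{for all }\eps>0 .
\]
See Theorem~\ref{th:stable}.

\item \emph{Convergence to the decorated stable tree:} If $k^{-\gamma}\tilde B_k\to\cB$ with $\gamma>\alpha-1$, then $b_n^{-\gamma}T_n^\dec$ converges to $\cT^\dec_\alpha$ if and only if
\[
\lim_{x\to\infty}\frac{\P(R>x)}{\P(\xi^\gamma>x)}=\E[\diam(\cB)^{\alpha/\gamma}]<\infty .
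\]
See Theorem~\ref{th:dec}.

\item \emph{Compactness:} For $\gamma>\alpha-1$, the space $\cT_\alpha^\dec$ is compact if and only if $\E[\diam(\cB)^{\alpha/\gamma}]<\infty$, see Theorem~\ref{th:compact}. As a consequence, the moment hypothesis on $\cB$ can be deleted from the main theorem of \cite{SSS}, for general underlying trees (Corollary~\ref{co:general}).

\item \emph{The phase transition:} Bounded moments of some order greater than $\alpha/\max(\gamma,\alpha-1)$ suffice for every $\gamma>0$, and this exponent is optimal. At $\gamma=\alpha-1$ the limit is the stable tree. If $\E[\xi^\alpha]=\infty$, the scale is proportional to $h_n\,\E[\xi^\alpha;\xi\le b_n]$, which is of order $n^{1-1/\alpha}\log n$ for a power law. See Corollary~\ref{co:phase}.
\end{itemize}

\begin{remark}
Heuristically, a typical branch of $T_n$ crosses about $h_n$ decorations, and the crossing lengths are independent copies of $Y$. The first condition of the first result makes their sum of order $a_n$. The second excludes a visible decoration anywhere in the tree. One has to show that these conditions control all branches at once, although $Y$ may have infinite mean and the lengths attached to siblings are dependent. One also has to show that no other mechanism, such as large tree-shaped decorations, can produce the stable tree.
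\end{remark}

\subsection{Relations to other work}

The model and the space $\cT_\alpha^\dec$ come from \cite{SSS}, which generalizes the stable looptrees of Curien and Kortchemski \cite{CK}. We use the results of \cite{SSS} for bounded decorations as an input for Theorems~\ref{th:compact} and~\ref{th:dec}. Theorem~\ref{th:stable} does not rely on them. Archer \cite{Archer} found the order of the diameter of decorated BGW trees under tail assumptions, including the logarithm at the critical exponent.

Convergence to an undecorated tree was known under various sufficient conditions. Stufler \cite[Theorem~6.60]{Stu20} obtained the Brownian tree for light-tailed models, Kortchemski and Richier \cite{KR} treated looptrees with $\alpha=2$, and Fleurat and Salvy \cite{FS} obtained the $3/2$-stable tree for block-weighted maps. The closest result is a recent theorem of Stufler \cite[Theorem~1.2]{Stu26} on block-weighted planar maps, for which $\gamma=1/4$. It covers the three regimes for that model. In particular it gives the stable tree at scale $n^{1/5}\log n$ at the critical value $\alpha=5/4$, when the offspring probabilities are asymptotic to a pure power. That paper also relaxes the sufficient condition of \cite[Proposition~3.2]{SSS}. What is new here is that the conditions are necessary and sufficient, and that the critical case is solved for general decorations and any slowly varying factor.

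Sharp tail conditions of the same flavour are known for discrete snakes with i.i.d.\ displacements, by Janson and Marckert \cite{JM} and Marzouk \cite{Marzouk}. See \cite{ABDGM,DR} for centred displacements that are dependent among siblings. Our proofs use two classical tools: the i.i.d.\ structure of ancestral lines \cite{Aldous,DLG}, and the cyclic lemma combined with absolute continuity, as in the appendix of \cite{SSS}. The converse part of Theorem~\ref{th:stable} uses Duquesne's density theorem \cite{Duq12}.

\subsection{Outline}

Section~\ref{s:prelim} collects background and a rigidity lemma. Section~\ref{s:discrete} defines the discrete model and states four estimates, which are proved in the Appendix. Section~\ref{s:continuous} treats compactness, Section~\ref{s:invariance} contains the two invariance principles, and Section~\ref{s:applications} derives the phase diagram.

\subsection*{Notation}

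Unspecified limits are as $n\to\infty$, and ``whp'' means with probability tending to $1$. The symbols $o_p$ and $O_p$ have their usual meaning, and $C$ is a constant that may change from line to line. Karamata's theorem and the Potter bounds are used as in \cite{BGT}. Results of \cite{SSS} are numbered as in its first arXiv version.

\begin{center}
\begin{tabular}{ll}
$k_v$, $B_v$, $R_v$ & outdegree of $v$, its decoration, and the diameter of $B_v$.\\
$|T|$, $\|T\|$ & number of vertices of $T$, and its size (number of vertices or of leaves).\\
$N$, $b_n$, $h_n$ & scales for the number of vertices, the \L ukasiewicz path and the height.\\
$y_e$, $y(\pi)$, $|\pi|$ & length of an edge, length of a path, number of edges of a path.\\
$\cR$, $p$ & the diameter of $\cB$, and the exponent $\alpha/\gamma$.
\end{tabular}
\end{center}

\section{Preliminaries}\label{s:prelim}

\subsection{Plane trees}

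Let $T$ be a finite rooted plane tree, with vertices $v_1,\dots,v_{|T|}$ in depth-first order and graph distance $d_T$. We write $\preceq$ for the ancestral order, $u\wedge v$ for the last common ancestor, and $ui$ for the $i$-th child of $u$. The \L ukasiewicz path is $W_j=\sum_{i\le j}(k_{v_i}-1)$. The height process is $H_j=d_T(v_1,v_{j+1})$, with $H_{|T|}=0$. A path is \emph{descending} if each of its steps goes from a vertex to one of its children.

Given any sequence $(k_l)$ of non-negative integers and positions $i<j$, call $i$ an \emph{ancestor} of $j$ if
\[
\min_{i\le r<j}\ \sum_{l=i}^r(k_l-1)\ge0 .
\]
In that case $j$ descends from the child of $i$ whose number is $k_i$ minus this minimum. The last ancestor of $j$ is its parent. For the outdegrees of a tree in depth-first order, this is the true genealogy. The definition only involves $k_i,\dots,k_{j-1}$. It can therefore be read in any block of consecutive terms, and it applies to the position just after the end of a finite sequence.

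\subsection{BGW trees and the $\alpha$-stable trees}

Let $\xi$ have mean $1$ and lie in the domain of attraction of a stable law of index $\alpha\in(1,2]$, and let $T$ be a BGW tree with offspring variable $\xi$. Fix $A=\{0,1,2,\dots\}$ or $A=\{0\}$. A vertex $v$ is an \emph{$A$-vertex} if $k_v\in A$, and the \emph{size} $\|T\|$ is the number of $A$-vertices. Let $T_n$ be $T$ conditioned on $\|T\|=n$. To lighten notation we assume that $\xi$ is aperiodic and that $T_n$ is defined for all large $n$. In the lattice case the proofs are the same along admissible $n$, with the lattice forms of \eqref{eq:tree} and of the local limit theorem.

Put $q=\P(\xi\in A)$ and $N=\lceil n/q\rceil$. Let $X$ be the spectrally positive L\'evy process with $\E[e^{-\lambda X_1}]=e^{\lambda^\alpha}$. Choose $b_n$ so that $b_n^{-1}\sum_{i\le N}(\xi_i-1)\convd X_1$ for independent copies $\xi_i$ of $\xi$, and set $h_n=N/b_n$. These two sequences vary regularly, with indices $1/\alpha$ and $1-1/\alpha$. It is classical that
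\begin{equation}\label{eq:tails}
\lim_{K\to\infty}\limsup_n h_n\E[\xi;\xi>Kb_n]=0,\qquad\text{and}\qquad N\,\P(\xi>xb_n)\to\frac{x^{-\alpha}}{|\Gamma(1-\alpha)|}\quad\text{if }\alpha<2 .
\end{equation}
By Duquesne \cite[Theorem~3.1]{Duq03} for vertices and Kortchemski \cite[Theorem~6.1]{Kor12} for leaves, we have $|T_n|/N\convp1$ and
\begin{equation}\label{eq:tree}
\big(b_n^{-1}W_{\lfloor|T_n|t\rfloor},\,h_n^{-1}H_{\lfloor|T_n|t\rfloor}\big)_{0\le t\le1}\convd(X^\exc,H^\exc).
\end{equation}
Here $X^\exc$ is the normalized excursion of $X$ and $H^\exc$ is its continuous height process. In particular, the height of $T_n$ is $O_p(h_n)$, and vertices whose depth-first ranks differ by $o(n)$ are at distance $o_p(h_n)$, uniformly.

The stable tree $(\cT_\alpha,d,\bm)$ is the rooted real tree coded by $H^\exc$, with the image $\bm$ of Lebesgue measure. This measure has no atoms. By \cite[Theorem~1.2]{Duq12} and \cite[Proposition~1.1]{DW}, almost surely, for $\bm$-almost every $x$,
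\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\bm(B(x,r))}{\varphi(r)}=\alpha-1,\qquad\text{where}\quad\varphi(r)=\frac{r^{\alpha/(\alpha-1)}}{(\log\log1/r)^{1/(\alpha-1)}} .
\end{equation}

\subsection{The Gromov--Hausdorff--Prokhorov topology}

We use the Gromov--Hausdorff (GH) and Gromov--Hausdorff--Prokhorov (GHP) topologies, as in \cite[Section~2.3]{SSS}. An \emph{$\eps$-isometry} is a map that changes distances by at most $\eps$ and has an $\eps$-dense image. We call a map $f$ \emph{$\eta$-expanding} if $d(f(x),f(x'))\ge d(x,x')-\eta$ for all $x,x'$. Recall that a $0$-expanding map from a compact metric space to itself is a surjective isometry \cite[Theorems~1.6.14 and~1.6.15]{BBI}. We need a probabilistic version of this fact.

\begin{lemma}\label{l:rigid}
Let $E_n$ and $F_n$ be random compact metric spaces that converge in distribution to the same GH limit. If $f_n:E_n\to F_n$ is $o_p(1)$-expanding, then it is an $o_p(1)$-isometry.
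\end{lemma}

\begin{proof}
By passing to subsequences and using Skorokhod's theorem, we may assume that almost surely $E_n\to E$, $F_n\to F$ and $f_n$ is $o(1)$-expanding, where $E$ and $F$ have the same law. For a real array $r=(r_{ij})_{i<j\le m}$, put
\[
\Phi_r(E)=\max_{x_1,\dots,x_m\in E}\ \min_{i<j}\big(d(x_i,x_j)-r_{ij}\big).
\]
This is continuous in $E$ and in $r$, so $\Phi_r(E)\le\Phi_r(F)$. The two sides have the same law. Hence they are almost surely equal for all rational $r$, and therefore for all $r$. Taking for $r$ the distances in a finite subset of $F$, we get a $0$-expanding map from this subset to $E$. By compactness of $E^F$ there is a $0$-expanding map $F\to E$, and symmetrically there is one from $E$ to $F$. Their compositions are surjective isometries, so $E$ and $F$ are isometric.

After composing with $o(1)$-isometries, we may now regard $f_n$ as an $o(1)$-expanding map from $E$ to itself. Take limits along any non-principal ultrafilter. The pointwise limit $f$ is $0$-expanding, so it is a surjective isometry. If $x_n\to x$ and $f_n(x_n)\to z$, then $d(z,f(x'))\ge d(x,x')$ for all $x'$, and the choice $x'=f^{-1}(z)$ gives $z=f(x)$. Thus $f_n\to f$ uniformly along the ultrafilter. Since the ultrafilter is arbitrary, $f_n$ is an $o(1)$-isometry.
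\end{proof}

\section{Construction in the discrete}\label{s:discrete}

A \emph{decoration of size $k$} is a compact metric space $(B,d)$ with an internal root $\rho$, external roots $\ell(1),\dots,\ell(k)$ and a finite Borel measure $\nu$. The roots need not be distinct. Let $(\tilde B_k)_{k\ge0}$ be random decorations of sizes $k$. Given $T_n$, sample independent decorations $(B_v,d_v,\rho_v,\ell_v,\nu_v)$ distributed as $\tilde B_{k_v}$. Identifying $\ell_u(i)$ with $\rho_{ui}$ for all $u$ and $i$ gives the metric space $(T_n^\dec,d_n^\dec)$, rooted at $\rho_{v_1}$. It carries the measure $\nu_n^\dec=\sum_v\nu_v$, and also the probability measure
\[
\bm_n=\frac1n\sum_{v\,:\,k_v\in A}\delta_{\rho_v}.
\]

The edge $e=(u,ui)$ has \emph{length} $y_e=d_u(\rho_u,\ell_u(i))$, and $y(\pi)$ is the total length of a path $\pi$. Let $\pi$ and $\pi'$ be the descending paths from $u\wedge v$ to $u$ and to $v$. Then $d_n^\dec(\rho_u,\rho_v)$ is at least the total length of $\pi$ and $\pi'$ without their first edges. Moreover,
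\begin{equation}\label{eq:dist}
\big|d_n^\dec(x,x')-y(\pi)-y(\pi')\big|\le4\max_wR_w\qquad\text{for }x\in B_u,\ x'\in B_v .
\end{equation}

A \emph{letter} is a pair formed by an integer $k$, its outdegree, and a decoration of size $k$. The \emph{word} of $T_n$ lists the letters $(k_v,B_v)$ in depth-first order. Let $\omega=(\xi,\tilde B_\xi)$ be the random letter in which $\xi$ is independent of $(\tilde B_k)$. Write $R$ for its diameter and $y_i=d(\rho,\ell(i))$ for its edge lengths. We define a random pair $(\omega^*,I)$ and the variable $Y$ by
\[
\E[f(\omega^*,I)]=\E\Big[\sum_{i=1}^{\xi}f(\omega,i)\Big],\qquad Y=y_I(\omega^*).
\]
This is a probability law because $\E[\xi]=1$.

\subsection{Conditions on the trees and decorations}\label{ss:conditions}

The following conditions are taken from \cite[Section~3.1]{SSS}, where D is split into D1 and D3. None of them is a standing assumption. Let $\mu_k$ be the empirical measure of the external roots of $\tilde B_k$.

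\begin{itemize}
\item[D)] (\emph{Limit of the decorations}). There are $\beta,\gamma>0$ such that $\tilde B_k$, with its metric multiplied by $k^{-\gamma}$ and with the measures $\mu_k$ and $k^{-\beta}\tilde\nu_k$, converges in distribution in the rooted GHP sense to a compact space $(\cB,\rho,d,\mu,\nu)$. Moreover $k^{-\beta}\E[\tilde\nu_k(\tilde B_k)]\to\E[\nu(\cB)]<\infty$.

\item[B1)] (\emph{Small decorations are negligible}). As $\delta\to0$, the variable $b_n^{-\gamma}\max_v\sum_{u\preceq v}R_u\ind{k_u\le\delta b_n}$ tends to $0$ in probability, uniformly in $n$.

\item[B2)] (\emph{Diffuse mass}). For some sequence $(c_n)$, we have $c_n^{-1}\sum_{i\le|T_n|t}\nu_{v_i}(B_{v_i})\convp t$ uniformly in $t\in[0,1]$.

\item[B3)] (\emph{Mass on large decorations}). The variable $b_n^{-\beta}\sum_u\nu_u(B_u)\ind{k_u\le\delta b_n}$ tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. In this case $c_n=b_n^\beta$.
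\end{itemize}

Condition M means B2 if $\beta\le\alpha$ and B3 if $\beta>\alpha$. When $\alpha<2$ we write $p=\alpha/\gamma$ and $G(x)=\P(\xi^\gamma>x)$, which varies regularly with index $-p$. We add one new condition.

\begin{itemize}
\item[U)] (\emph{Large diameters come from large degrees}). We have
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\P(R>x,\ R>K\xi^\gamma)}{G(x)}=0 .
\]
\end{itemize}

\subsection{Estimates for Bienaym\'e--Galton--Watson trees}

The results of this subsection are proved in the Appendix. The first two are essentially classical.

\begin{lemma}\label{l:spine}
Consider a two-sided sequence of independent copies of $\omega$, and fix a position $j$. For $r\ge1$, record the letter of the $r$-th ancestor of $j$, counted backwards from $j$, and the number of its child that leads to $j$. These pairs are independent copies of $(\omega^*,I)$, and they are independent of the letter at $j$.
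\end{lemma}

Cut a sequence of letters after each letter whose outdegree is in $A$, and call the resulting words \emph{packets}. Under $\bP$, let the letters be independent copies of $\omega$, so that the packets are i.i.d. Let $V_k$ be the sum of the outdegrees in the first $k$ packets, minus the number of letters in them. Put $\bP_n=\bP(\,\cdot\mid V_n=-1)$.

\begin{lemma}\label{l:window}
\begin{enumerate}[(a)]
\item We have $n\,\P(\|T\|=n)=\bP(V_n=-1)\sim c/b_n$ for some $c>0$. The word of $T_n$, shifted cyclically by a uniform number of packets, has the law of the first $n$ packets under $\bP_n$.

\item Let $k=k(n)\le\lceil n/2\rceil$. On the $\sigma$-field of the first $k$ packets, the density of $\bP_n$ with respect to $\bP$ is a function of $V_k$ bounded by $C$. Events in these $\sigma$-fields have probability tending to $0$ under $\bP_n$ if and only if they do under $\bP$.

\item There are random words $w^1,w^2$ of length $N$, each with law at most $C$ times the law of $N$ independent copies of $\omega$, with the following property. Whp the word of $T_n$ is a concatenation of three \emph{pieces}. Each piece is a possibly empty block of consecutive letters of $w^1$ or $w^2$, and the first two pieces are suffixes.

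\item Let $\mathcal E_n$ be measurable sets of letters. The probability that $T_n$ has a letter in $\mathcal E_n$ is at most $Cn\P(\omega\in\mathcal E_n)+o(1)$. If this probability tends to $0$ along a subsequence, then so does $n\P(\omega\in\mathcal E_n)$.
\end{enumerate}
\end{lemma}

By (c) and the law of large numbers, whp every block of $j$ consecutive vertices of $T_n$ contains $qj+o(n)$ $A$-vertices. Hence the measures $\nu_v=\ind{k_v\in A}\delta_{\rho_v}$, which give $\nu_n^\dec=n\bm_n$, satisfy B2 with $c_n=n$. They also satisfy the parts of D that concern $\nu$, with $\beta=1$ and $\nu=0$.

The next bound is our main estimate. It controls all branches with no loss of a factor $\log n$.

\begin{proposition}\label{p:max}
Let $(a_n)$ vary regularly with positive index, and assume $\sup_nn\P(R>a_n)<\infty$. There is a constant $C$ such that, for every $\delta\in(0,1/2)$ and every sequence of integers $(l_n)$, the following holds with probability at least $1-C\delta-o(1)$. Every descending path $\pi$ of $T_n$ with $|\pi|\le l_n$ satisfies
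\[
\sum_{e\in\pi}y_e\ind{y_e\le\delta a_n}\le12\,l_n\,\E[Y\wedge\delta a_n]+C\delta\log(1/\delta)\,a_n .
\]
The same holds if the edge lengths $y_i$, and accordingly $Y$, are replaced by any measurable functions of the letter with values in $[0,R]$.
\end{proposition}

For $K>0$, let $T_n^K$ be obtained from $T_n^\dec$ by collapsing to a point, which keeps its mass, every decoration with $R_u>Kk_u^\gamma$. Set
\[
\Sigma_n^K=b_n^{-\gamma}\max_v\sum_{u\preceq v}R_u\ind{R_u>Kk_u^\gamma}.
\]
The collapsing map is onto and $1$-Lipschitz, and it changes distances by at most $2b_n^\gamma\Sigma_n^K$.

\begin{proposition}\label{p:small}
Let $\alpha<2$ and $\gamma>\alpha-1$.
\begin{enumerate}[(a)]
\item If $R\le K\xi^\gamma$ almost surely for some constant $K$, then B1 holds.
\item If U holds, then $\lim_{K\to\infty}\limsup_n\P(\Sigma_n^K>\eps)=0$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

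\section{Construction in the continuous}\label{s:continuous}

Let $\alpha<2$ and $\gamma>\alpha-1$. We recall the construction of \cite[Section~4]{SSS}. Write $\Delta_t$ for the jump of $X^\exc$ at $t$. Write $t\preceq s$ if $t\le s$ and $X^\exc_{t-}\le\inf_{[t,s]}X^\exc$. Jump times correspond to branchpoints of $\cT_\alpha$. Each jump time $t$ receives an independent copy $(\cB_t,\rho_t,d_t,\mu_t,\nu_t)$ of $\cB$, with diameter $\cR_t$, and each subtree above the branchpoint receives an independent point of $\cB_t$ with law $\mu_t$. For other times, $\cB_t$ is a point.

For $x\in\cB_s$, put $Z_s^x=x$. For $t\prec s$, let $Z_t^x$ be the point given to the subtree that contains $s$, or $\rho_t$ if there is no such subtree. If $x\in\cB_s$, $x'\in\cB_{s'}$ and $r=s\wedge s'$ is the last common ancestor, set
\[
d(x,x')=\Delta_r^\gamma d_r(Z_r^x,Z_r^{x'})+\sum_{r\prec t\preceq s}\Delta_t^\gamma d_t(\rho_t,Z_t^x)+\sum_{r\prec t\preceq s'}\Delta_t^\gamma d_t(\rho_t,Z_t^{x'}).
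\]
The decorated stable tree $\cT_\alpha^\dec$ is the completed quotient of $\bigsqcup_s\cB_s$ by $\{d=0\}$. Its measure $\upsilon$ is the image of Lebesgue measure if $\beta\le\alpha$, and of $\sum_t\Delta_t^\beta\nu_t$ if $\beta>\alpha$.

\begin{theorem}[{\cite[Theorems~5.1 and~6.6]{SSS}}]\label{th:SSS}
Let $\alpha\in(1,2)$ and $\gamma>\alpha-1$, and assume $\E[\cR^m]<\infty$ for some $m>\alpha/\gamma$. Then $\cT_\alpha^\dec$ is almost surely compact. Let $(T_n)$ be any random plane trees whose laws are invariant under permutations of siblings and whose \L ukasiewicz paths converge as in \eqref{eq:tree}. If D, M and B1 hold, then in the GHP topology
\begin{equation}\label{eq:conv}
(T_n^\dec,b_n^{-\gamma}d_n^\dec,c_n^{-1}\nu_n^\dec)\convd(\cT_\alpha^\dec,d,\upsilon).
\end{equation}
\end{theorem}

We only use this theorem for bounded $\cR$. Let $\cT^K$ be obtained from $\cT_\alpha^\dec$ by collapsing every $\cB_t$ with $\cR_t>K$. This changes distances by at most $2\sigma_K$, where
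\[
\sigma_K=\sup_{s\in[0,1]}\sum_{t\preceq s}\Delta_t^\gamma\cR_t\ind{\cR_t>K}.
\]

\begin{theorem}\label{th:compact}
Let $\alpha\in(1,2)$ and $\gamma>\alpha-1$. If $\E[\cR^{\alpha/\gamma}]<\infty$, then almost surely $\sigma_K\to0$ as $K\to\infty$ and $\cT_\alpha^\dec$ is compact. Otherwise $\sup_t\Delta_t^\gamma\cR_t=\infty$ almost surely, and $\cT_\alpha^\dec$ is unbounded.
\end{theorem}

\begin{proof}
Let $t_j$ be the time of the $j$-th largest jump. Almost surely, the number of jumps of $X^\exc$ larger than $x$ is asymptotic to a positive multiple of $x^{-\alpha}$ as $x\to0$. Hence $\inf_jj^{1/\alpha}\Delta_{t_j}>0$. If $\E[\cR^p]=\infty$, the Borel--Cantelli lemma gives $\limsup_j j^{-1/p}\cR_{t_j}=\infty$. This proves the second claim.

Now assume $\E[\cR^p]<\infty$. We compare with an auxiliary discrete model. Choose $\xi$ with $\P(\xi>x)\sim cx^{-\alpha}$. Let $\tilde B_k$ be a segment of length $k^\gamma\cR$, with the internal root at one end and all external roots at the other, and use the measure $\bm_n$. Condition U holds because
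\[
\P(\xi^\gamma\cR>x,\ \cR>K)\le Cx^{-p}\,\E[\cR^p;\cR>K].
\]
Fix $K<K'$ and collapse all segments except those with $K<\cR\le K'$. By Proposition~\ref{p:small}(a), Theorem~\ref{th:SSS} applies to these decorations. The rescaled discrete space has diameter at most $2\Sigma_n^K$. In its limit, for each jump time $s$, the far end of the segment $\cB_s$ is at distance $\sum_{t\preceq s}\Delta_t^\gamma\cR_t\ind{K<\cR_t\le K'}$ from the root. The supremum of these sums is the same over jump times as over all times. Therefore
\[
\P\Big(\sup_s\sum_{t\preceq s}\Delta_t^\gamma\cR_t\ind{K<\cR_t\le K'}>\eps\Big)\le\limsup_n\P(2\Sigma_n^K>\eps).
\]
Let $K'\to\infty$ and then $K\to\infty$. By Proposition~\ref{p:small}(b), $\sigma_K\to0$ in probability, and so almost surely by monotonicity. Each $\cT^K$ is compact by Theorem~\ref{th:SSS}. Hence $\cT_\alpha^\dec$ is totally bounded, and so it is compact.
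\end{proof}

\section{Invariance principles}\label{s:invariance}

\subsection{Convergence to the stable tree}

\begin{theorem}\label{th:stable}
Let $\alpha\in(1,2]$, let the decorations $(\tilde B_k)$ be arbitrary, and let $(a_n)$ be any positive sequence. The following are equivalent.
\begin{enumerate}[(i)]
\item $(T_n^\dec,a_n^{-1}d_n^\dec,\bm_n)\convd(\cT_\alpha,d,\bm)$ in the rooted GHP topology.
\item $h_n\E[Y\wedge a_n]\sim a_n$, and $n\P(R>\eps a_n)\to0$ for every $\eps>0$.
\item $\displaystyle\max_{u,v\in T_n}\ \sup_{x\in B_u,\,x'\in B_v}\big|a_n^{-1}d_n^\dec(x,x')-h_n^{-1}d_{T_n}(u,v)\big|\convp0$.
\end{enumerate}
When they hold, (i) remains true with $c_n^{-1}\nu_n^\dec$ in place of $\bm_n$, for any measures satisfying B2.
\end{theorem}

The proof goes through the condition
\begin{equation}\label{eq:L}
h_n\,\E[1-e^{-\theta Y/a_n}]\to\theta\qquad\text{for all }\theta>0 .
\end{equation}
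This condition is equivalent to
\begin{equation}\label{eq:L2}
h_n\E[Y\wedge a_n]\sim a_n\qquad\text{and}\qquad h_n\P(Y>\eps a_n)\to0\quad\text{for all }\eps>0 .
\end{equation}
Indeed, $1-e^{-\theta z}\sim\theta z$ as $z\to0$, so the first part of \eqref{eq:L2} is equivalent to \eqref{eq:L} when the second part holds. The second part follows from \eqref{eq:L} and the identity $(1-e^{-z})^2=2(1-e^{-z})-(1-e^{-2z})$.

Let $S_r$ be a sum of $r$ independent copies of $Y$. Condition \eqref{eq:L} implies $S_{\lfloor th_n\rfloor}/a_n\convp t$, and by monotonicity this is locally uniform in $t$. Comparing the indices $n$ and $\lfloor\lambda n\rfloor$ shows that $(a_n)$ then varies regularly with index $1-1/\alpha$.

\begin{lemma}\label{l:paths}
Assume \eqref{eq:L}. Uniformly over the descending paths $\pi$ of $T_n$,
\[
y(\pi)/a_n\ge|\pi|/h_n-o_p(1).
\]
If also $n\P(R>\eps a_n)\to0$ for all $\eps>0$, then $y(\pi)/a_n=|\pi|/h_n+o_p(1)$ uniformly.
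\end{lemma}

\begin{proof}
Choose $K_n\to\infty$ and $\eta_n\to0$ such that whp $|S_r/a_n-r/h_n|\le\eta_n$ for all $r\le K_nh_n$. Call a position in a word \emph{good} if the total length of the last $r$ edges of its ancestral line satisfies this same bound, for every $r\le K_nh_n$ such that these edges lie in the word. Apply Lemmas~\ref{l:spine} and~\ref{l:window}(c) and Markov's inequality. In both $w^1$ and $w^2$, the position $N+1$ is good whp, and only $o_p(n)$ positions are not good. Also, whp the height of $T_n$ is at most $K_nh_n$.

Let $v$ be a vertex of $T_n$ whose position is good. The ancestors of $v$ in its own piece are the most recent ancestors of this position. The ancestors of $v$ in an earlier piece are also ancestors of the vertex that follows that piece. That piece is a suffix, so they are consecutive ancestors of the position $N+1$, among the $K_nh_n$ most recent ones. Consequently, any part of the ancestral line of $v$ consists of at most two edges joining different pieces, and at most three paths $\pi'$ with $|y(\pi')/a_n-|\pi'|/h_n|\le2\eta_n$.

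Every vertex is within $o_p(n)$ of a good vertex in depth-first order. By \eqref{eq:tree} it is then within distance $o_p(h_n)$ of that vertex, uniformly. So every descending path, after deletion of its last $o_p(h_n)$ edges, is part of the ancestral line of a good vertex. Lengths are non-negative, and the lower bound follows.

Under the additional assumption, $\max_uR_u=o_p(a_n)$ by Lemma~\ref{l:window}(d). The joining edges are therefore negligible. For the deleted edges, apply Proposition~\ref{p:max} with $l_n=\lceil\delta h_n\rceil$ and use \eqref{eq:L2}. With probability at least $1-C\delta-o(1)$, their total length is at most $C\delta\log(1/\delta)a_n$, for all paths at once. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{l:converse}
Statement (i) of Theorem~\ref{th:stable} implies \eqref{eq:L}.
\end{lemma}

\begin{proof}
Put $L_n=a_n/h_n$. We first show that $L_n$ varies slowly, and then we compute a Laplace transform.

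\emph{Step 1, the scale of a subtree.} Let $\tau$ consist of a random vertex $v$ of $T_n$ and all its descendants, and let $M=\|\tau\|\le n/2$. Suppose that $n/M=O_p(1)$ and that, given $M$, the decorated tree $\tau^\dec$ is distributed as $T_M^\dec$. We claim that $L_M/L_n\convp1$.

By (i), along a subsequence and after using Skorokhod's theorem, we may assume that almost surely
\[
a_n^{-1}T_n^\dec\to(\cT,d,\bm),\qquad a_M^{-1}\tau^\dec\to(\cT',d',\bm'),\qquad M/n\to t>0,\qquad a_M/a_n\to\lambda\in[0,\infty].
\]
Here $\cT$ and $\cT'$ are both distributed as $\cT_\alpha$. The space $T_n^\dec$ is the union of $\tau^\dec$ and of the remaining decorations, glued at the single point $\rho_v$. The $A$-vertices of $\tau$ carry mass $M/n$. We have $\lambda<\infty$ because $\cT$ is bounded and $\cT'$ is not a point. We have $\lambda>0$ because $\bm$ has no atom.

Fix a realization, embed the spaces in a common compact space, and extract a further subsequence. We obtain closed sets $F,F'$ covering $\cT$, a point $o\in F\cap F'$, and a decomposition $\bm=\bm_F+\bm_{F'}$ into measures carried by $F$ and $F'$. The space $(F,d,\bm_F)$ is a copy of $(\cT',\lambda d',t\bm')$, and $d(x,x')=d(x,o)+d(o,x')$ for $x\in F$ and $x'\in F'$. For $x\in F$ and $r<d(x,o)$, this gives
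\[
\bm(B(x,r))=t\,\bm'(B'(x,r/\lambda)),
\]
where $B'$ denotes a ball of $\cT'$. For $\bm_F$-almost every $x$, we have $x\ne o$ and \eqref{eq:density} holds in both trees. Hence $t\lambda^{-\alpha/(\alpha-1)}=1$, that is, $\lambda=t^{1-1/\alpha}=\lim h_M/h_n$. This proves the claim.

\emph{Step 2, slow variation.} Let $m\le n$ tend to infinity with $n/m$ bounded, and let $k=\lfloor m/2\rfloor$. The first $k$ packets code some complete trees, followed by a possibly empty remainder. Let $\tau$ be the first complete tree of largest size, and let $M=\|\tau\|$.

Under $\bP$ the number of complete trees is $-\min_{j\le k}V_j$. Divided by $b_k$, it converges in distribution to a positive variable. The successive trees are i.i.d., and $\P(\|T\|>j)$ is of order $1/b_j$ by Lemma~\ref{l:window}(a). Thus, with probability close to $1$, the first $\lfloor\eps b_k\rfloor$ trees are complete and one of them has size at least $\eps'k$, if $\eps$ and then $\eps'$ are small. So $k/M=O_p(1)$.

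Given the remainder and the list of sizes, the complete trees are independent conditioned decorated trees, and $V_k$ is a function of these data. By Lemma~\ref{l:window}(b), under $\bP_n$ we still have $k/M=O_p(1)$, and $\tau^\dec$ given $M$ is still distributed as $T_M^\dec$. By Lemma~\ref{l:window}(a), $\tau$ is then coded by a cyclic block of the word of $T_n$. A block that codes a complete tree consists of its first vertex and the descendants of that vertex. Step~1 gives $L_M/L_n\to1$ in $\bP_n$-probability, and hence in $\bP$-probability by Lemma~\ref{l:window}(b). The same argument with $\bP_m$ gives $L_M/L_m\to1$ in $\bP$-probability, for the same variable $M$. Therefore $L_m/L_n\to1$, and $(a_n)$ varies regularly with index $1-1/\alpha$.

\emph{Step 3, a Laplace transform.} Fix $\lambda>0$, and put $s=e^{-\lambda/n}$ and $g=\E[s^{\|T\|}]$. Decorate the unconditioned tree $T$, let $D(v)$ be the distance from the root to $\rho_v$, and set
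\[
\Psi(\theta)=\E\Big[s^{\|T\|}\sum_{v\,:\,k_v\in A}e^{-\theta D(v)/a_n}\Big].
\]
Let $\xi^*$ be the outdegree of $\omega^*$, and put $\zeta=s^{\ind{\xi^*\in A}}g^{\xi^*-1}\in(0,1]$ and $\chi_n=\E[1-\zeta]$. Decomposing at the root gives
\[
\Psi(\theta)=\E[sg^\xi;\xi\in A]+\Psi(\theta)\,\E[\zeta e^{-\theta Y/a_n}],
\]
and therefore
\begin{equation}\label{eq:laplace}
\frac{\Psi(0)}{\Psi(\theta)}-1=\frac{\E[\zeta(1-e^{-\theta Y/a_n})]}{\chi_n}.
\end{equation}

On the other hand, $\Psi(\theta)/\Psi(0)=\E[e^{-\theta D_J/a_n}]$. Here $D_j$ is the distance from the root to an $\bm_j$-distributed point of $T_j^\dec$, and $J$ is an independent integer with $\P(J=j)$ proportional to $j\,\P(\|T\|=j)s^j$. By Lemma~\ref{l:window}(a), $J/n\convd\Gamma/\lambda$, where $\Gamma$ has the Gamma law of shape $1-1/\alpha$. By (i) and Step~2,
\[
\frac{\Psi(\theta)}{\Psi(0)}\to\phi:=\E\exp\big(-\theta(\Gamma/\lambda)^{1-1/\alpha}H_U^\exc\big)\in(0,1),
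\]
where $U$ is uniform on $[0,1]$ and $\Gamma,U,H^\exc$ are independent.

The same computation applies when all edges have length $1$ and $a_n$ is replaced by $h_n$. By \eqref{eq:tree} it gives the same limit $\phi$, and $\zeta$ and $\chi_n$ are unchanged. In that case \eqref{eq:laplace} reads $(1-\chi_n)(1-e^{-\theta/h_n})/\chi_n\to1/\phi-1$. So $h_n\chi_n\to\chi:=\theta/(1/\phi-1)$. Inserting this into \eqref{eq:laplace} for the decorated tree, we get
\[
h_n\E[\zeta(1-e^{-\theta Y/a_n})]\to\theta .
\]
Removing the factor $\zeta$ increases the left side by at most $h_n\chi_n$. Hence every limit point of $h_n\E[1-e^{-\theta Y/a_n}]$ lies in $[\theta,\theta+\chi]$. As $\lambda\to0$ we have $\phi\to0$, so $\chi\to0$, and \eqref{eq:L} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
\emph{(ii) implies (iii).} For every $K$,
\[
h_n\P(Y>\eps a_n)\le h_n\E[\xi;R>\eps a_n]\le KN\,\P(R>\eps a_n)+h_n\E[\xi;\xi>Kb_n].
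\]
By \eqref{eq:tails} the left side tends to $0$. So \eqref{eq:L2} holds, and hence so does \eqref{eq:L}. Also $\max_uR_u=o_p(a_n)$ by Lemma~\ref{l:window}(d). Now (iii) follows from Lemma~\ref{l:paths} and \eqref{eq:dist}.

\emph{(iii) implies (i) and the last assertion.} The pairs $(x,v)$ with $x\in B_v$ form a correspondence between $a_n^{-1}T_n^\dec$ and $h_n^{-1}T_n$. It has distortion $o_p(1)$, it matches the roots, and it couples $\nu_n^\dec$ with $\sum_v\nu_v(B_v)\delta_v$. By \eqref{eq:tree} and B2, the tree $h_n^{-1}T_n$ with $c_n^{-1}$ times this last measure converges to $(\cT_\alpha,d,\bm)$. The measure $n\bm_n$ is a particular case.

\emph{(i) implies (ii).} Lemma~\ref{l:converse} gives \eqref{eq:L}, and hence the first half of (ii). By the lower bound in Lemma~\ref{l:paths}, the map $v\mapsto\rho_v$ from $h_n^{-1}T_n$ to $a_n^{-1}T_n^\dec$ is $o_p(1)$-expanding. Both spaces converge to $\cT_\alpha$, so by Lemma~\ref{l:rigid} this map is an $o_p(1)$-isometry. In particular $\max_ey_e=o_p(a_n)$, and every $x\in B_u$ is within $o_p(a_n)$ of some $\rho_v$, uniformly. The distance from $x$ to $\rho_v$ is at least the distance from $x$ to one of the internal or external roots of $B_u$. Each of these roots is within $\max_ey_e$ of $\rho_u$. Thus $\max_uR_u=o_p(a_n)$, and Lemma~\ref{l:window}(d) gives the second half of (ii).
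\end{proof}

\subsection{Convergence to the decorated stable tree}

\begin{theorem}\label{th:dec}
Let $\alpha\in(1,2)$, and assume D and M with $\gamma>\alpha-1$. The following are equivalent.
\begin{enumerate}[(i)]
\item The space $\cT_\alpha^\dec$ is almost surely compact, and $(T_n^\dec,b_n^{-\gamma}d_n^\dec)\convd(\cT_\alpha^\dec,d)$ in the GH topology.
\item $\E[\cR^{\alpha/\gamma}]<\infty$, and $\P(R>x)/\P(\xi^\gamma>x)\to\E[\cR^{\alpha/\gamma}]$ as $x\to\infty$.
\item Condition U holds.
\end{enumerate}
When they hold, so does the GHP convergence \eqref{eq:conv}.
\end{theorem}

\begin{proof}
Throughout, $K$ is not an atom of the law of $\cR$.

\emph{Step 1, (ii) is equivalent to (iii).} This is a computation in the manner of Breiman's lemma. Given $\xi^\gamma>x/K$, the pair $(K\xi^\gamma/x,R/\xi^\gamma)$ converges in distribution to $(Q,\cR)$ as $x\to\infty$. Here $Q$ is independent of $\cR$, and $\P(Q>z)=z^{-p}$ for $z\ge1$. The event $\{x<R\le K\xi^\gamma\}$ forces $\xi^\gamma>x/K$, and $G(x/K)\sim K^pG(x)$. Hence
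\[
\frac{\P(R>x,\ R\le K\xi^\gamma)}{G(x)}\to K^p\,\P(Q\cR>K,\ \cR\le K)=\E[\cR^p;\cR\le K].
\]
Subtracting this from $\P(R>x)/G(x)$ shows that (ii) implies U. Conversely, U implies that $\P(R>x)/G(x)$ is bounded, so $\E[\cR^p]<\infty$. Letting $K\to\infty$ then gives (ii).

\emph{Step 2, truncation.} The decorations of $T_n^K$ satisfy D and M, and their limit has diameter at most $K$. They satisfy B1 by Proposition~\ref{p:small}(a). So Theorem~\ref{th:SSS} gives, with no condition on the tail of $R$,
\begin{equation}\label{eq:trunc}
b_n^{-\gamma}T_n^K\convd\cT^K\qquad\text{in the GHP topology.}
\end{equation}

\emph{Step 3, (iii) implies \eqref{eq:conv}.} The collapsing maps preserve the measures. They change the rescaled distances by at most $2\Sigma_n^K$ and $2\sigma_K$ respectively. These errors vanish as $K\to\infty$, by Proposition~\ref{p:small}(b), Step~1 and Theorem~\ref{th:compact}. Together with \eqref{eq:trunc}, this proves \eqref{eq:conv}, and in particular (i).

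\emph{Step 4, (i) implies (iii).} By Theorem~\ref{th:compact}, compactness gives $\E[\cR^p]<\infty$, and so $\cT^K\to\cT_\alpha^\dec$. Suppose that U fails. Since $b_{n+1}\sim b_n$ and $G(b_n^\gamma)$ is of order $1/n$, there is $c>0$ such that
\[
\limsup_n\,n\,\P(R>b_n^\gamma,\ R>K\xi^\gamma)>c\qquad\text{for every }K .
\]
By \eqref{eq:trunc}, we can choose a subsequence and levels $K_n\to\infty$ along which
\begin{equation}\label{eq:contra}
b_n^{-\gamma}T_n^{K_n}\convd\cT_\alpha^\dec\qquad\text{and}\qquad n\,\P(R>b_n^\gamma,\ R>K_n\xi^\gamma)>c .
\end{equation}
Let $f$ be a right inverse of the collapsing map $b_n^{-\gamma}T_n^\dec\to b_n^{-\gamma}T_n^{K_n}$. It is $0$-expanding. By (i) and Lemma~\ref{l:rigid}, it is an $\eps_n$-isometry with $\eps_n=o_p(1)$.

Let $x$ belong to a decoration that is collapsed to the point $z$. Choose $z'$ with $d(x,f(z'))\le\eps_n$. Collapsing is $1$-Lipschitz, so $d(z,z')\le\eps_n$, and therefore $d(x,f(z))\le3\eps_n$. Thus every collapsed decoration has diameter at most $6\eps_nb_n^\gamma$. So whp no vertex has both $R_u>b_n^\gamma$ and $R_u>K_nk_u^\gamma$. By Lemma~\ref{l:window}(d), this contradicts \eqref{eq:contra}.
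\end{proof}

The same truncation applies to trees that are not BGW trees.

\begin{corollary}\label{co:general}
For the general trees of Theorem~\ref{th:SSS} and $\gamma>\alpha-1$, conditions D, M and B1 alone imply that $\E[\cR^{\alpha/\gamma}]<\infty$ and that \eqref{eq:conv} holds.
\end{corollary}

\begin{proof}
For each $\delta>0$, the number of vertices with $k_u>\delta b_n$ is tight, and by D so is the largest ratio $R_u/k_u^\gamma$ among them. Together with B1, this shows that $b_n^{-\gamma}\diam(T_n^\dec)$ is tight and that the conclusion of Proposition~\ref{p:small}(b) holds. Truncation preserves B1, so \eqref{eq:trunc} holds. Hence $\diam(\cT^K)$ stays bounded in probability as $K\to\infty$, which forces $\sup_t\Delta_t^\gamma\cR_t<\infty$. Theorem~\ref{th:compact} gives $\E[\cR^p]<\infty$ and $\sigma_K\to0$. We conclude as in Step~3.
\end{proof}

\section{Applications}\label{s:applications}

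\subsection{The phase diagram}

\begin{corollary}\label{co:phase}
Let $\alpha\in(1,2)$ and $\gamma>0$. Assume that
\begin{equation}\label{eq:moment}
\sup_{k\ge0}\E\bigg[\Big(\frac{\diam(\tilde B_k)}{(1+k)^\gamma}\Big)^m\bigg]<\infty\qquad\text{for some }m>\frac{\alpha}{\max(\gamma,\alpha-1)} .
\end{equation}
\begin{enumerate}[(a)]
\item If $\gamma>\alpha-1$ and D and M hold, then \eqref{eq:conv} holds.

\item If $\gamma<\alpha-1$, or if $\gamma=\alpha-1$ and $\E[\xi^\alpha]<\infty$, then $\E[Y]<\infty$. If moreover $\E[Y]>0$, the statements of Theorem~\ref{th:stable} hold with $a_n=h_n\E[Y]$.

\item Let $\gamma=\alpha-1$ and $\E[\xi^\alpha]=\infty$. Assume D, and assume that $\kappa=\E\int d(\rho,z)\,\mu(dz)$ is positive. Then the statements of Theorem~\ref{th:stable} hold with
\[
a_n=\kappa\,h_n\,\E[\xi^\alpha;\xi\le b_n].
\]
In particular, if $\P(\xi>x)\sim cx^{-\alpha}$, then $a_n\sim\kappa\,c^{1-1/\alpha}|\Gamma(1-\alpha)|^{-1/\alpha}N^{1-1/\alpha}\log n$.
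\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that $\gamma\ge\alpha-1$, so that $m>p$. By Markov's inequality and Karamata's theorem, for fixed $K$ and large $x$,
\[
\P(R>x,\ R>K\xi^\gamma)\le C\,\E\big[\min\big(x^{-m}(1+\xi)^{\gamma m},K^{-m}\big)\big]\le CK^{p-m}G(x),
\]
with $C$ independent of $K$. So U holds, and (a) follows from Theorem~\ref{th:dec}. We also get $\P(R>x)=O(G(x))$. Hence $n\P(R>\eps a_n)\to0$ as soon as $a_n/b_n^\gamma\to\infty$. Note that for $\gamma=\alpha-1$, the ratio $h_n/b_n^\gamma$ is of order $1/(b_n^\alpha\P(\xi>b_n))$ by \eqref{eq:tails}.

For (b), we have $\E[Y]\le C\,\E[\xi(1+\xi)^\gamma]<\infty$, so $h_n\E[Y\wedge a_n]\sim a_n$. If $\gamma=\alpha-1$ and $\E[\xi^\alpha]<\infty$, then $b_n^\alpha\P(\xi>b_n)\to0$, so $a_n/b_n^\gamma\to\infty$. If $\gamma<\alpha-1$, decrease $m$ so that $\alpha/(\alpha-1)<m<\alpha/\gamma$. Then $\E[R^m]<\infty$ and $n\P(R>\eps a_n)=O(nh_n^{-m})\to0$.

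For (c), put $\Lambda_n=\E[\xi^\alpha;\xi\le b_n]$. Karamata's theorem gives $b_n^\alpha\P(\xi>b_n)=o(\Lambda_n)$, so again $a_n/b_n^\gamma\to\infty$. Let $Y_k$ be the distance in $\tilde B_k$ from the internal root to a uniform external root. Since $m>2$, we have $\E[Y_k^2]\le Ck^{2\gamma}$, and by D and uniform integrability $\E[Y_k]\sim\kappa k^\gamma$. Now
\[
\E[Y\wedge a_n]=\sum_kk\,\P(\xi=k)\,\E[Y_k\wedge a_n].
\]
For $k\le b_n$, we have $0\le\E[Y_k]-\E[Y_k\wedge a_n]\le Ck^{2\gamma}/a_n=o(k^\gamma)$ uniformly. Since $\Lambda_n\to\infty$, these terms contribute $(\kappa+o(1))\Lambda_n$. For $k>b_n$, use $Y_k\wedge a_n\le(a_nY_k)^{1/2}$. These terms contribute at most
\[
Ca_n^{1/2}\,\E[\xi^{1+\gamma/2};\xi>b_n]\le Ca_n^{1/2}b_n^{\gamma/2}/h_n=o(a_n/h_n).
\]
Thus statement (ii) of Theorem~\ref{th:stable} holds. For a power law, $b_n\sim(c|\Gamma(1-\alpha)|N)^{1/\alpha}$ and $\Lambda_n\sim c\log n$.
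\end{proof}

\begin{remark}
The exponent $m_*=\alpha/\max(\gamma,\alpha-1)$ in \eqref{eq:moment} cannot be lowered. Let $m<m'<m_*$. For $k\ge1$, let $\tilde B_k$ be a segment of length $k^\gamma$ with all external roots at its far end. Let $\tilde B_0$ be a segment whose length exceeds $x\ge1$ with probability $x^{-m'}$. The moments of order $m$ are bounded. In each regime the scale $a_n$ or $b_n^\gamma$ varies regularly with index $1/m_*$, so $n$ times the probability that $R$ exceeds this scale tends to infinity. By Theorems~\ref{th:stable} and~\ref{th:dec}, the convergence fails.
\end{remark}

\subsection{Trees decorated by trees}

Let $\P(\xi>x)\sim cx^{-\alpha}$ with $\alpha<2$. Take a second critical offspring law, with full support and with tail asymptotic to $c'x^{-\alpha'}$, where $\alpha'\in(1,2)$. Let $\tilde B_0$ be a point. For $k\ge1$, let $\tilde B_k$ be the corresponding BGW tree with $k$ vertices, each of which is an external root. This is a variant of the marked trees of \cite[Section~7.1]{SSS}.

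With the measure $\bm_n$, conditions D and M hold for $\gamma=1-1/\alpha'$, by \eqref{eq:tree}. Condition \eqref{eq:moment} holds for every $m$, because the rescaled heights have uniformly stretched-exponential tails \cite[Theorem~2]{Kor17}. For $\alpha'>1/(2-\alpha)$ the limit is an iterated stable tree, as in \cite{SSS}. Corollary~\ref{co:phase} gives the remaining cases. The limit is a multiple of $\cT_\alpha$, at scale $n^{1-1/\alpha}$ if $\alpha'<1/(2-\alpha)$ and at scale $n^{1-1/\alpha}\log n$ if $\alpha'=1/(2-\alpha)$.

\appendix
\section{Appendix}

\subsection{Ancestral lines: proof of Lemma~\ref{l:spine}}

Position $j$ is the $c$-th child of position $i$ if and only if $k_i\ge c$ and the letters strictly between $i$ and $j$ code a forest of exactly $c-1$ complete trees. A critical BGW forest of $c-1$ trees is almost surely finite. Summing over $i$, the probability that $j$ is a $c$-th child and that its parent has a letter in a set $\mathcal E$ is therefore $\P(\omega\in\mathcal E,\ \xi\ge c)$. This is the law of $(\omega^*,I)$, and its total mass is $1$, so the parent exists almost surely.

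The position of the parent is a stopping time for the sequence read backwards from $j-1$. The letters before it are thus again i.i.d., and we may iterate. The letter at $j$ is never used. \qed

\subsection{Removing the conditioning: proof of Lemma~\ref{l:window}}

The increments of $V$ are at least $-1$, and within a packet the \L ukasiewicz path can only decrease at the last letter. So $n$ packets code a tree if and only if $V$ first hits $-1$ at time $n$. The cyclic lemma gives the identity and the equality in law in (a).

The first $n$ packets contain $N+o_p(n)$ letters, so $V_n/b_n\convd X_1$. The local limit theorem \cite[Theorem~4.2.1]{IL} gives
\[
\sup_z|b_n\bP(V_n=z)-f(z/b_n)|\to0,
\]
where the density $f$ of $X_1$ is continuous, bounded and everywhere positive. This completes (a).

The density in (b) is $\bP(V_{n-k}=-1-z)/\bP(V_n=-1)$, evaluated at $z=V_k$. By the local limit theorem it is bounded. Since $V_k/b_n$ is tight, it is also bounded away from $0$ in $\bP$-probability. This proves (b).

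For (c), split the shifted word of (a) into the word $u^1$ of its first $\lfloor n/2\rfloor$ packets and the word $u^2$ of the other packets. By (b) and exchangeability, each has law at most $C$ times its law under $\bP$. Extend $u^i$ to the left by infinitely many independent packets. A left-infinite sequence of i.i.d.\ packets is a sequence of i.i.d.\ letters conditioned on its last outdegree being in $A$, and this event has probability $q$. So the word $w^i$ formed by the last $N$ letters has law at most $C/q$ times the i.i.d.\ law.

Each $u^i$ has $N/2+o_p(n)$ letters, so whp it is a suffix of $w^i$. Undoing the shift, the word of $T_n$ is a suffix of one of $u^1,u^2$, followed by the whole of the other, followed by a prefix of the first. This proves (c).

The first part of (d) follows from (c) and a union bound. For the second part, (a) and (b) show that under $\bP$, whp the first $\lfloor n/2\rfloor$ packets have no letter in $\mathcal E_n$. They contain at least $\lfloor n/2\rfloor$ letters, so $(1-\P(\omega\in\mathcal E_n))^{\lfloor n/2\rfloor}\to1$. \qed

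\subsection{The maximal inequality: proof of Proposition~\ref{p:max}}

We first show that there is $r>0$ such that
\begin{equation}\label{eq:poly}
N\,\P(R>ta_n)\le Ct^{-r}\qquad\text{for all }n\text{ and all }t\in(0,1].
\end{equation}
By the Potter bounds there are $r>0$ and $c\in(0,1]$ such that $a_n/a_m\ge c(n/m)^{1/r}$ for $1\le m\le n$. Put $m=\lfloor n(ct)^r\rfloor$. If $m\ge1$, then $a_m\le ta_n$, so $\P(R>ta_n)\le C/m$. If $m=0$, then $n<(ct)^{-r}$. In both cases \eqref{eq:poly} follows.

Consider a word of $N$ independent copies of $\omega$, embedded in a two-sided sequence, and write $l=l_n$. For $j\ge0$, set
\[
x_j=2^{-j}\delta a_n,\qquad p_j=\P(x_{j+1}<Y\le x_j),\qquad t_j=(r+1)\log(2^{j+1}/\delta).
\]
An edge has \emph{class $j$} if its length lies in $(x_{j+1},x_j]$. A position is \emph{$j$-bad} if its decoration has diameter greater than $x_{j+1}$, and more than $2lp_j+t_j$ of the last $l$ edges of its ancestral line have class $j$.

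By Lemma~\ref{l:spine}, the number of such edges is binomial with parameters $l$ and $p_j$, and it is independent of the decoration. By the exponential Markov inequality, it exceeds $2lp_j+t_j$ with probability at most
\[
\exp\big((e-1)lp_j-2lp_j-t_j\big)\le e^{-t_j}.
\]
By \eqref{eq:poly}, the probability that some position of the word is $j$-bad for some $j$ is at most
\[
\sum_{j\ge0}N\,\P(R>x_{j+1})\,e^{-t_j}\le C\sum_{j\ge0}2^{-j-1}\delta=C\delta .
\]

Suppose that there is no bad position, and take a descending path with at most $l$ edges. Its last edge of class $j$, if there is one, starts at a position whose decoration has diameter greater than $x_{j+1}$. That position is not $j$-bad, so the path has at most $1+2lp_j+t_j$ edges of class $j$. Hence its edges of length at most $\delta a_n$ have total length at most
\[
\sum_{j\ge0}x_j(1+2lp_j+t_j)\le4l\,\E[Y\wedge\delta a_n]+C\delta\log(1/\delta)\,a_n .
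\]

By Lemma~\ref{l:window}(c), this bound holds in both $w^1$ and $w^2$ with probability at least $1-C\delta$. The vertices of a descending path of $T_n$ appear in increasing depth-first order. So whp every such path consists of at most three descending paths inside pieces and at most two joining edges. Each joining edge contributes at most $\delta a_n$, which gives the stated bound. The only property of the lengths that we used is $0\le y_i\le R$. \qed

\subsection{Small decorations: proof of Proposition~\ref{p:small}}

In both parts we have $\P(R>x)=O(G(x))$. We show that this implies, for every $\eps>0$,
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\limsup_n\P\Big(\max_v\sum_{u\preceq v}R_u\ind{R_u\le\delta b_n^\gamma}>\eps b_n^\gamma\Big)=0 .
\end{equation}
Give every edge leaving $u$ the length $R_u$, so that $\E[Y\wedge x]=\E[\xi(R\wedge x)]$. By Karamata's theorem,
\[
\E[\xi;R>x]\le x^{1/\gamma}\P(R>x)+\E[\xi;\xi>x^{1/\gamma}]=O\big(x^{1/\gamma}G(x)\big).
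\]
The last function has index $-(\alpha-1)/\gamma>-1$. Integrating gives $\E[Y\wedge x]=O(x^{1+1/\gamma}G(x))$. By \eqref{eq:tails},
\[
\limsup_n\,b_n^{-\gamma}h_n\,\E[Y\wedge\delta b_n^\gamma]\le C\delta^{1-(\alpha-1)/\gamma},
\]
which tends to $0$ with $\delta$. Apply Proposition~\ref{p:max} with $a_n=b_n^\gamma$ and $l_n=\lceil Lh_n\rceil$, where $L$ is so large that the height of $T_n$ exceeds $l_n$ with small probability. The term $u=v$ adds at most $\delta b_n^\gamma$. This proves \eqref{eq:small}.

In part (a), $k_u\le\delta b_n$ implies $R_u\le K\delta^\gamma b_n^\gamma$. So \eqref{eq:small} gives B1 with a $\limsup$ over $n$. For fixed $n$, the sum in B1 vanishes as soon as $\delta b_n<1$, and it is monotone in $\delta$. The convergence is therefore uniform in $n$.

In part (b), fix $\delta$. By Lemma~\ref{l:window}(d), the probability that some vertex has both $R_u>\delta b_n^\gamma$ and $R_u>Kk_u^\gamma$ is at most
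\[
Cn\,\P(R>\delta b_n^\gamma,\ R>K\xi^\gamma)+o(1).
\]
By U, this vanishes as $n\to\infty$ and then $K\to\infty$. If there is no such vertex, then $b_n^\gamma\Sigma_n^K$ is at most the maximum in \eqref{eq:small}. Letting $\delta\to0$ completes the proof. \qed

\end{document}
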